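\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\opt}{\textsf{OPT}}

\title{Stochastic Matching with Edge Arrivals:\\ Beyond the Independence Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online matching when edges arrive in adversarial order and are realized independently from known distributions. The main tool for this problem is the online contention resolution scheme (OCRS). The reference point for its selectability is the \emph{independence benchmark} $(3-\sqrt5)/2\approx0.38197$, which was recently attained on bipartite graphs and is conjectured to be optimal there.

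We disprove this conjecture by giving a $0.3826$-selectable OCRS for bipartite graphs. We also show that the benchmark is out of reach on general graphs, where no OCRS is $0.38$-selectable. This separates the two classes of graphs. On the algorithmic side, we raise the selectability and the prophet inequality for general graphs from $0.344$ to $(\sqrt3-1)/2\approx0.366$, and the prophet inequality for bipartite graphs to $0.386$. Finally, in the unweighted model of Gravin, Tang and Wang, we show that the ratio $1/2$ of the greedy algorithm can be beaten on all graphs, and not only on bipartite ones. None of our algorithms needs to know the arrival order in advance.
\end{abstract}

\section{Introduction}
In online matching with edge arrivals, edges are revealed one at a time and each must be accepted or rejected on the spot. Without further information, the ratio $1/2$ of the greedy algorithm cannot be improved~\cite{GKMSW}. Gravin, Tang and Wang~\cite{GTW} showed that distributional information helps. If each edge of a known bipartite graph exists independently with a known probability, then pruning the graph before running greedy is $0.503$-competitive. Their argument extends to triangle-free graphs, but does not cover general graphs.

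The weighted form of their model is the prophet inequality for matchings, which goes back to Kleinberg and Weinberg~\cite{KW}. Its best guarantees come from rounding a fractional matching $x$ online, so that every edge $e$ is selected with probability $c\cdot x_e$. Under such a rounding every vertex stays unmatched with probability at least $1-c$. If the two endpoints of an edge behaved independently, the edge would be available with probability at least $(1-c)^2$, and we could take
\[
c_0=\frac{3-\sqrt5}{2}=0.381966\ldots,\qquad\text{the solution in $[0,1]$ of } c=(1-c)^2 .
\]
This independence benchmark has guided the area since the work of Ezra, Feldman, Gravin and Tang~\cite{EFGT}. Our main question is the following.
\begin{quote}
Is the independence benchmark the true limit of online rounding under edge arrivals, and does the answer depend on whether the graph is bipartite?
\end{quote}

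\paragraph{Our Model.}
A finite loopless multigraph $G=(V,E)$ is known. Its edges arrive in an order that an oblivious adversary fixes and does not announce. On arrival, an edge reveals a random state, drawn independently from a known distribution, and the algorithm irrevocably decides whether to select it. The selected edges must form a matching. We consider three problems.
\begin{itemize}
\item \emph{Unweighted matching.} Edge $e$ is active with probability $p_e$, and only active edges can be selected. The benchmark $\opt$ is the expected size of a maximum matching of active edges.
\item \emph{Prophet inequality.} Edge $e$ has a random value $V_e\ge0$ with finite mean. The benchmark $\opt$ is the expected value of a maximum-value matching.
\item \emph{Online contention resolution.} Edge $e$ is active with probability $x_e$, where $x$ is a fractional matching: the values at each vertex sum to at most $1$. Only active edges can be selected. An OCRS is \emph{$c$-selectable} if it selects every edge $e$ with probability at least $cx_e$.
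\end{itemize}
A $c$-selectable OCRS gives a $c$-competitive prophet inequality~\cite{FSZ}. One lets $x_e$ be the probability that $e$ is in the optimal matching, and calls $e$ active when $V_e$ is in its top $x_e$-quantile.

\subsection{Comparison with Previous Bounds}
\paragraph{Bipartite Graphs.}
Gravin and Wang~\cite{GW} gave a $1/3$-competitive prophet inequality. Ezra et al.~\cite{EFGT} gave a $0.337$-selectable OCRS, whose analysis was improved by MacRury, Ma and Grammel~\cite{MMG}. Ma, MacRury and Nuti~\cite{MMN} reached $c_0$ on simple graphs with vanishing probabilities. They proved that $c_0$ is optimal among schemes with a certain concentration property, and suggested that an optimal scheme should have this property. Their unconditional upper bound for bipartite graphs is $0.393$. Aminian, Niazadeh and Nuti~\cite{ANN} then reached $c_0$ on all bipartite graphs by simulating a maximum-entropy distribution. They proved that $c_0$ is optimal among schemes whose output distribution does not depend on the order, and they record the conjecture that it is optimal among all schemes. Their result is also the best known bipartite prophet inequality, for which the upper bound is $3/7$~\cite{CCFPW}.

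\paragraph{General Graphs.}
The best known OCRS and prophet inequality have guarantee $0.344$~\cite{MMG}, and the scheme behind this bound cannot exceed $0.361$. The guarantee proved in~\cite{ANN} for the maximum-entropy scheme is $1/3$. The best upper bound on selectability is $0.390$~\cite{MMN}. All of these results are consistent with $c_0$ being the answer for both classes of graphs.

\subsection{Our Results and Techniques}
We show that $c_0$ is the answer for neither class. Let $c_{\rm gen}$ and $c_{\rm bip}$ denote the optimal selectability on general and on bipartite graphs. Then
\[
0.366\ <\ c_{\rm gen}\ \le\ 0.38\ <\ \frac{3-\sqrt5}{2}\ <\ 0.3826\ \le\ c_{\rm bip}.
\]
Table~\ref{tab:results} lists all of our bounds. The algorithms work on multigraphs with an unknown order, and the impossibility result holds for a simple graph with a known order. The exact constants remain open. Our results concern what is achievable online, and we make no claims about running time.

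\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Graphs & Previous & This paper\\ \hline\hline
OCRS & bipartite & $\ge c_0$~\cite{ANN} & $\ge0.3826$ (Theorem~\ref{thm:bip})\\ \hline
OCRS, prophet inequality & general & $\ge0.344$~\cite{MMG} & $\ge0.366$ (Theorem~\ref{thm:gen})\\ \hline
OCRS & general & $\le0.390$~\cite{MMN} & $\le0.380$ (Theorem~\ref{thm:hard})\\ \hline
Prophet inequality & bipartite & $\ge c_0$~\cite{ANN} & $\ge0.386$ (Theorem~\ref{thm:prophet})\\ \hline
Unweighted matching & general & $\ge1/2$ (greedy) & $\ge0.5007$ (Theorem~\ref{thm:unweighted})\\ \hline
\end{tabular}
\caption{Guarantees ($\ge$) and impossibility results ($\le$).}
\label{tab:results}
\end{table}

\paragraph{Our techniques.}
Our schemes start from the maximum-entropy distribution, whose use for contention resolution is due to~\cite{ANN}. To pass $c_0$, we deliberately simulate a distribution that is slightly too ambitious, with marginals $(c_0+\delta)x$. The simulation sometimes asks for an edge that is inactive, so an edge can suffer a deficit of about $\sqrt5\,\delta x_e$. The key fact is that the \emph{total} deficit at a vertex is only $O(\delta^2)$, in every graph and every order. A second branch of the algorithm, which serves only the deficits, therefore finds its vertices almost always free. It needs relative probability only $\sqrt5\,\delta+O(\delta^2)$. The resulting selectability is
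\[
\frac{c_0+\delta}{1+\sqrt5\,\delta+O(\delta^2)},
\]
which exceeds $c_0$ for small $\delta$ because $\sqrt5\,c_0<1$. One global coin chooses the branch, and the deficits depend on the order. This is how the scheme avoids the barriers of~\cite{MMN} and~\cite{ANN}.

In a general graph, the endpoints of an edge may compete for common neighbors and be negatively correlated. We prove a sharp bound on the probability that both are free under the maximum-entropy distribution. The extremal graph is a $4$-cycle.

Our hard instance uses such competition inside triangles. The difficulty is that global coins, like the one in our own scheme, create positive correlation that might cancel it. We limit their effect with many generations of triangles, each of which relies on vertices of the earlier ones.

\subsection{Other Related Works}
Lee and Singla~\cite{LS} showed that OCRSs are dual to prophet inequalities against the ex-ante relaxation. MacRury, Nuti and Vondr\'ak~\cite{MNV} used this duality to get selectability $1/(k+1)$ for $k$-matchoids, which include matchings when $k=2$. When the edges of an unknown graph arrive in random order, Guruganesh and Singla~\cite{GS} first beat $1/2$, and Feng, Li and Yang~\cite{FLY} obtained $0.5445$. Feng, Li and Wu~\cite{FLW} study edges that are drawn i.i.d.\ from a known distribution.

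\section{Preliminaries}
We write $E_u$ for the set of edges at $u$, and $E_{<e}$ for the set of edges that arrive before $e$. The \emph{load} of a vector $y\in\mathbb R^E$ at $u$ is $y_u=\sum_{e\in E_u}y_e$. Let $t^+=\max(t,0)$. In an OCRS instance we may assume that every $x_e$ is positive.

Given weights $w\in\mathbb R_{\ge0}^E$, the weight of a matching $M$ is $\prod_{e\in M}w_e$. Let $Z(H)$ be the total weight of the matchings of a subgraph $H$. The \emph{Gibbs distribution} $\mu_w$ picks a matching of $G$ with probability proportional to its weight. It has maximum entropy among the distributions with the same marginals. A vertex is \emph{free} if the matching does not cover it. For $M\sim\mu_w$ and $u\ne v$, let
\[
a_u=\Pr[u\text{ is free}]=\frac{Z(G-u)}{Z(G)},\qquad
a_{uv}=\Pr[u\text{ and }v\text{ are free}]=\frac{Z(G-u-v)}{Z(G)}.
\]
The marginal $y_e=\Pr[e\in M]$ of an edge $e=(u,v)$ satisfies
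\begin{equation}\label{eq:marginal}
y_e=w_e\,a_{uv},\qquad\text{and}\qquad a_u=1-y_u .
\end{equation}
We need two classical facts.

\begin{lemma}\label{lem:exist}
Every $y\ge0$ with all loads below $2/3$ is the vector of marginals of a Gibbs distribution. For positive $y$, the weights are unique and depend continuously on $y$.
\end{lemma}
\begin{proof}
Give weight $0$ to the edges with $y_e=0$ and delete them. For an odd set $U$ of at least three vertices, the $y$-value inside $U$ is less than $|U|/3\le(|U|-1)/2$. By Edmonds' theorem~\cite{Edmonds}, $y$ is in the interior of the matching polytope. The map from $(\ln w_e)_{e\in E}$ to the marginals is the mean map of a minimal exponential family. Such a map is a smooth bijection onto the interior of the polytope, with a positive definite Jacobian~\cite[Chapter~3]{WJ}.
\end{proof}

\begin{lemma}[Heilmann and Lieb~\cite{HL}]\label{lem:HL}
If $u$ and $v$ lie on opposite sides of a bipartite graph, then $a_{uv}\ge a_ua_v$.
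\end{lemma}
\begin{proof}
Let $M$ and $M'$ be matchings that miss $u$ and $v$ respectively. The component of $u$ in $M\triangle M'$ is either trivial or a path that starts at $u$ with an edge of $M'$. Every vertex of this path on the side of $v$ is covered by $M'$, so the path avoids $v$. Exchange the two matchings along the path. Then the second matching misses both $u$ and $v$. The exchange is injective and preserves the product of the two weights. Hence $Z(G-u)Z(G-v)\le Z(G)Z(G-u-v)$.
\end{proof}

Algorithm~\ref{alg:sim} samples $\mu_w$ edge by edge, when each edge $e$ is active with probability $p_e$. Unlike the procedure of~\cite{ANN}, it also applies to distributions that cannot be implemented online. It does so by occasionally putting an inactive edge into its simulated matching $S$.

\begin{algorithm}[ht]
\caption{\textsc{Simulate}$(w,p)$}\label{alg:sim}
\begin{algorithmic}[1]
\State $S\gets\varnothing$.
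\For{each arriving edge $e$}
\State Let $q_e=\Pr_{M\sim\mu_w}[\,e\in M\mid M\cap E_{<e}=S\,]$.
\State If $e$ is active, then with probability $\min(1,q_e/p_e)$ add $e$ to $S$ and select it.
\State If $e$ is inactive, then with probability $(q_e-p_e)^+/(1-p_e)$ add $e$ to $S$.
\EndFor
\end{algorithmic}
\end{algorithm}

Given $S$, edge $e$ joins $S$ with probability exactly $q_e$. By induction, $S$ is distributed as $M\cap E_{<e}$ when $e$ arrives, and $S$ is always a matching. It follows that
\begin{equation}\label{eq:deficit}
\Pr[e\text{ is selected}]=\E[\min(q_e,p_e)]=y_e-d_e,\qquad\text{where } d_e=\E[(q_e-p_e)^+].
\end{equation}
We call $d_e$ the \emph{deficit} of $e$. It depends on the order only through $E_{<e}$, so it is known when $e$ arrives. Conditioned on all other edges, $e$ belongs to $M$ with probability $0$ or $w_e/(1+w_e)$. Thus
\begin{equation}\label{eq:nodeficit}
d_e=0\qquad\text{whenever}\qquad \frac{w_e}{1+w_e}\le p_e .
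\end{equation}

\paragraph{Paper Roadmap.}
Section~\ref{sec:warm} treats the unweighted problem by a direct argument. Section~\ref{sec:bip} beats the independence benchmark on bipartite graphs. Section~\ref{sec:gen} gives the scheme for general graphs, and Section~\ref{sec:prophet} gives the stronger bipartite prophet inequality. Section~\ref{sec:hard} proves the impossibility result.

\section{Warm-up: Unweighted Graphs}\label{sec:warm}
\textsc{Greedy} selects every active edge whose endpoints are both unmatched. It is well known that if a maximal matching is close to half of the optimum, then most of its edges lie on augmenting paths of length three (see~\cite{KMM,GS}). We combine this idea with the independence of the edges. The conclusion is that if \textsc{Greedy} does badly, then one fixed bipartite subgraph retains almost all of $\opt$.

\begin{lemma}\label{lem:cut}
Suppose that \textsc{Greedy} selects $g$ edges in expectation under some order. Then there is a set $T\subseteq V$ such that the bipartite instance formed by the edges between $T$ and $V\setminus T$ has optimum at least $4\,\opt-6g$.
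\end{lemma}
\begin{proof}
Let $M$ be the greedy matching under this order, and let $T$ be the random set of vertices that it covers. Call an edge of $M$ \emph{lonely} if neither of its endpoints has an active edge to $V\setminus T$. Assign $1/2$ to the endpoints of lonely edges, $1$ to the other vertices of $T$, and $0$ to the rest. Since $M$ is maximal, this is a fractional vertex cover of the active edges. Therefore
\[
\opt\le 2g-\sum_{e}\Pr[e\text{ is lonely}].
\]

Fix $e=(u,v)$ and let $P_e=\Pr[u,v\notin T]$. Let $\mathcal A$ be the event that \textsc{Greedy}, run on the active edges other than $e$, leaves $u$ and $v$ unmatched. This event is independent of the state of $e$, and $\Pr[\mathcal A]\ge P_e$. On $\mathcal A$, every other active edge at $u$ or $v$ is rejected because its other endpoint is already matched. If $e$ is also active, then it is selected, no other decision changes, and $e$ is lonely. So $\Pr[e\text{ is lonely}]\ge p_eP_e$.

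Fix a maximum matching for each realization, and let $x_e$ be the probability that it contains $e$. Then $x_e\le p_e$, all loads of $x$ are at most $1$, and $\sum_ex_e=\opt$. The two bounds above give $\sum_ex_eP_e\le2g-\opt$. The probability that exactly one endpoint of $e$ lies in $T$ is $2(1-P_e)-\Pr[u\in T]-\Pr[v\in T]$. Hence the expected $x$-value of the cut $(T,V\setminus T)$ is
\[
2\,\opt-2\sum_ex_eP_e-\sum_ux_u\Pr[u\in T]\ \ge\ 2\,\opt-2(2g-\opt)-2g=4\,\opt-6g .
\]
Some fixed $T$ attains at least this value, and the optimum of a subgraph is at least its $x$-value.
\end{proof}

\begin{theorem}\label{thm:unweighted}
If unweighted matching has an $\alpha$-competitive algorithm on bipartite graphs, then it has a $\frac{4\alpha}{6\alpha+1}$-competitive algorithm on all graphs. In particular, it has a $0.5007$-competitive algorithm on all graphs.
\end{theorem}
\begin{proof}
Let $g$ be the expected value of \textsc{Greedy} under its worst order. This number depends only on $G$ and $p$. If $g\ge\frac{4\alpha}{6\alpha+1}\opt$, run \textsc{Greedy}. Otherwise run the bipartite algorithm on the cut from Lemma~\ref{lem:cut}, which yields at least $\alpha(4\,\opt-6g)\ge\frac{4\alpha}{6\alpha+1}\opt$. For the last statement, use the $0.503$-competitive algorithm for bipartite multigraphs of Gravin, Tang and Wang~\cite[Theorem~4.1]{GTW}.
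\end{proof}

\section{Overshoot \& Repair: Bipartite Graphs}\label{sec:bip}
By~\eqref{eq:marginal} and Lemma~\ref{lem:HL}, the Gibbs distribution with marginals $Lx$ on a bipartite graph has weights $w_e\le\frac{L}{(1-L)^2}x_e$. For $L\le c_0$ there are no deficits, which is the result of~\cite{ANN}. The next lemma controls the deficits for larger $L$. We defer its proof to the end of the section.

\begin{lemma}\label{lem:overshoot}
Let $\beta\ge0$, and suppose that $w_e\le(1+\beta)x_e$ for all $e$. In any graph and any order, the deficits of $\textsc{Simulate}(w,x)$ satisfy
\[
d_e\le\frac{\beta}{1+\beta}\,y_e\quad\text{for every edge }e,\qquad
\sum_{e\in E_u}d_e\le\frac{\beta^2}{2(1+\beta)}\,a_u\quad\text{for every vertex }u.
\]
\end{lemma}

To each vertex $u$ with $x_u<1$ we attach a dummy edge of value $1-x_u$, which leads to a new leaf. The dummy edges are placed at the end of the order and never have to be processed. The graph is still bipartite, and every original vertex now has load $1$. Set
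\[
L=0.392,\qquad P=(1-L)^2=0.369664,\qquad\gamma=0.0245 .
\]
The repair branch of Algorithm~\ref{alg:repair} applies the exact-selection rule of~\cite{EFGT} to the targets $d_e/\gamma$.

\begin{algorithm}[ht]
\caption{Overshoot \& Repair}\label{alg:repair}
\begin{algorithmic}[1]
\State Let $w$ be the weights of the Gibbs distribution with marginals $Lx$.
\State \emph{Overshoot branch}, chosen with probability $\frac1{1+\gamma}$: run $\textsc{Simulate}(w,x)$.
\State \emph{Repair branch}, chosen otherwise: when $e$ arrives, compute its deficit $d_e$ in $\textsc{Simulate}(w,x)$. Also compute the probability $A_e$ that both endpoints of $e$ are still unmatched in this branch. If $e$ is active and both endpoints are unmatched, select $e$ with probability $d_e/(\gamma x_eA_e)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bip}
Overshoot \& Repair is a $0.3826$-selectable OCRS on bipartite graphs.
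\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:overshoot} with $1+\beta=L/P$. For every edge $e$ and every original vertex $u$, it gives
\[
d_e\le(L-P)x_e=0.022336\,x_e,\qquad
\sum_{f\in E_u}d_f\le(1-L)\frac{(L-P)^2}{2LP}<0.00105 .
\]
We show by induction that the repair branch is well defined and selects each edge $e$ with probability exactly $d_e/\gamma$. If this holds for the edges before $e$, then a union bound over the two endpoints of $e$ gives
\[
\gamma A_e\ge\gamma-2\cdot0.00105=0.0224\ge d_e/x_e .
\]
So $d_e/(\gamma x_eA_e)$ is a valid probability. The state of $e$ is independent of the past, so $e$ is selected with probability $d_e/\gamma$. Both $d_e$ and $A_e$ are determined by the part of the order seen so far.

Combining the two branches by~\eqref{eq:deficit}, edge $e$ is selected with probability
\[
\frac{1}{1+\gamma}(Lx_e-d_e)+\frac{\gamma}{1+\gamma}\cdot\frac{d_e}{\gamma}=\frac{0.392}{1.0245}\,x_e>0.3826\,x_e.\qedhere
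\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:overshoot}}
Fix a vertex $u$ and let $M\sim\mu_w$. The idea is to reveal everything away from $u$, including the future. This can only increase the deficits, and it reduces the graph to a star. For $e\in E_u$, let
\[
q'_e=\Pr[\,e\in M\mid M\cap E_{<e},\ M\setminus E_u\,].
\]
Then $q_e=\E[q'_e\mid M\cap E_{<e}]$, so Jensen's inequality gives $d_e\le\E[(q'_e-x_e)^+]$.

Condition on $M\setminus E_u$. Call an edge of $E_u$ \emph{open} if $M\setminus E_u$ does not cover its other endpoint. If $e$ is not open, then $q'_e=0$. Let $e_1,\ldots,e_k$ be the open edges in their arrival order, and write $w_i$ and $x_i$ for $w_{e_i}$ and $x_{e_i}$. Put $T_i=w_i+\dots+w_k$ and $T_{k+1}=0$. Under our conditioning, $M$ contains $e_i$ with probability $w_i/(1+T_1)$, and $u$ is free with probability $1/(1+T_1)$.

With probability $(1+T_i)/(1+T_1)$, none of $e_1,\ldots,e_{i-1}$ is in $M$. In that case $q'_{e_i}=w_i/(1+T_i)$, and otherwise $q'_{e_i}=0$. Since $x_i\ge w_i/(1+\beta)$,
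\begin{equation}\label{eq:star}
\E\big[(q'_{e_i}-x_i)^+\,\big|\,M\setminus E_u\big]
=\frac{\big(w_i-x_i(1+T_i)\big)^+}{1+T_1}
\le\frac{w_i\,(\beta-T_i)^+}{(1+\beta)(1+T_1)} .
\end{equation}
The right-hand side is at most $\frac{\beta}{1+\beta}\Pr[e_i\in M\mid M\setminus E_u]$. Taking expectations proves the first bound.

For the second bound, note that $w_i=T_i-T_{i+1}$ and that $(\beta-t)^+$ is non-increasing in $t$. Hence
\[
\sum_{i=1}^kw_i(\beta-T_i)^+\le\sum_{i=1}^k\int_{T_{i+1}}^{T_i}(\beta-t)^+\,\mathrm dt\le\frac{\beta^2}{2}.
\]
We sum~\eqref{eq:star} over $i$, take expectations, and use $\E[1/(1+T_1)]=a_u$. \qed

\section{Maximum Entropy: General Graphs}\label{sec:gen}
Lemma~\ref{lem:HL} can fail for the endpoints of an edge in a general graph, and the union bound $a_{uv}\ge1-y_u-y_v$ only gives selectability $1/3$. The next lemma is a sharp replacement. Throughout this section $c=(\sqrt3-1)/2$, so that $2c+2c^2=1$ and $1/c=2+2c$.

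\begin{lemma}\label{lem:general}
For every fractional matching $x$ in any graph, the Gibbs distribution with marginals $cx$ has $w_e\le x_e$ for all $e$.
\end{lemma}

\begin{theorem}\label{thm:gen}
There is a $\frac{\sqrt3-1}{2}$-selectable OCRS on general graphs, and hence a $\frac{\sqrt3-1}{2}$-competitive prophet inequality.
\end{theorem}
\begin{proof}
Run $\textsc{Simulate}(w,x)$ with the weights of Lemma~\ref{lem:general}. By~\eqref{eq:deficit} and~\eqref{eq:nodeficit}, it selects every edge $e$ with probability $cx_e$.
\end{proof}

\paragraph{Remark.}
The lemma is tight for a $4$-cycle with values $1/2$ and a diagonal of vanishing value, an example that goes back to~\cite{MMG}. Weight $c$ on each cycle edge gives $Z(G)=1+4c+2c^2=1/c$ and marginals $c/2$. Two opposite vertices are then both free with probability exactly $c$.

\subsection{Proof of Lemma~\ref{lem:general}}
For distinct vertices $u,v$, consider the matchings that cover $u$ but not $v$, those that cover $v$ but not $u$, and those that cover both. Let $X$, $Y$ and $D$ be their respective total weights, divided by $Z(G-u-v)$. Then
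\begin{equation}\label{eq:XYD}
\frac1{a_{uv}}=1+X+Y+D,\qquad a_u=(1+Y)\,a_{uv},\qquad a_v=(1+X)\,a_{uv}.
\end{equation}
We begin with a crude bound, which we will apply to a subgraph.

\begin{claim}\label{cl:crude}
In any weighted graph, $\displaystyle\frac{a_{uv}}{a_ua_v}\ge1-\frac{w_u}{1+w_u}\cdot\frac{w_v}{1+w_v}$.
\end{claim}
\begin{proof}
By~\eqref{eq:XYD}, the left-hand side equals $\frac{1+X+Y+D}{(1+X)(1+Y)}\ge1-\frac{X}{1+X}\cdot\frac{Y}{1+Y}$. A matching counted by $X$ consists of an edge at $u$ and a matching of $G-u-v$. So $X\le w_u$, and likewise $Y\le w_v$.
\end{proof}

For $t\in(0,c]$, let $w(t)$ be the weights with marginals $tx$. By~\eqref{eq:marginal}, an edge $e=(u,v)$ has $w_e(t)=tx_e/a_{uv}$. For $t<1/3$ we have $a_{uv}\ge1-2t>t$, and so $w_e(t)<x_e$.

Suppose that the lemma is false. By continuity, there is a $t<c$ such that $w_f(t)\le x_f$ for all $f$, with equality for some edge $(u,v)$. Fix this $t$ and this pair, so that $a_{uv}=t$. Vertex $u$ is covered with probability $t(X+D)=tx_u$, and similarly for $v$. Thus
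\begin{equation}\label{eq:loads}
X+D\le1,\qquad Y+D\le1,\qquad 1+X+Y+D=\frac1t>2+2c .
\end{equation}
In particular $X>2c$ and $Y>2c$.

Let $H=G-u-v$, and let $z$ be a vertex of $H$. Define $X_z$, $Y_z$ and $D_z$ as the contributions to $X$, $Y$ and $D$ of the matchings in which $z$ is matched to $u$ or to $v$. Then $\sum_zX_z=X$, $\sum_zY_z=Y$ and $\sum_zD_z\le2D$.

\begin{claim}\label{cl:local}
$D_z\ge c\,(X_z+Y_z)$ for every vertex $z$ of $H$.
\end{claim}
\begin{proof}
Let $\sigma=X_z+Y_z$, which we may assume to be positive. The probability that $z$ is matched to $u$ or $v$ is $t(\sigma+D_z)$. So the edges from $z$ to $\{u,v\}$ have total $x$-value $\sigma+D_z$. Since $w\le x$, the total weight of the edges at $z$ in $H$ is at most
\[
\ell=1-\sigma-D_z\ge0 .
\]
Put $h=\ell/(1+\ell)$. At every other vertex of $H$, the total weight is at most $1$.

Let $b_z$ and $b_{zz'}$ be the analogues of $a_z$ and $a_{zz'}$ for the Gibbs distribution on $H$ with the same weights. Let $W_{uz}$ be the total weight of the edges between $u$ and $z$. Then $X_z=W_{uz}b_z$ and $Y_z=W_{vz}b_z$. For $z'\ne z$, the matchings that pair $u$ with $z$ and $v$ with $z'$ contribute
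\[
W_{uz}W_{vz'}b_{zz'}=X_zY_{z'}\frac{b_{zz'}}{b_zb_{z'}}\ge\Big(1-\frac h2\Big)X_zY_{z'}
\]
to $D_z$, by Claim~\ref{cl:crude} applied to $H$. The same holds with $u$ and $v$ exchanged. We sum over $z'\ne z$, and use $X,Y>2c$ and $2X_zY_z\le\sigma^2/2$:
\[
D_z\ge\Big(1-\frac h2\Big)\big(X_zY+Y_zX-2X_zY_z\big)\ge\Big(1-\frac h2\Big)\,\sigma\Big(2c-\frac\sigma2\Big).
\]
Write $\sigma=2(c-\tau)$. Since $0<\sigma\le1$, we have $c-\frac12\le\tau<c$. The last inequality becomes
\begin{equation}\label{eq:Dz}
D_z\ge\Big(1-\frac h2\Big)\sigma(c+\tau)=(2-h)(c^2-\tau^2).
\end{equation}
Substituting this into the definition of $\ell$, and using $2c+2c^2=1$ and $h\le\ell$, we get
\[
\ell\le1-2(c-\tau)-2(c^2-\tau^2)+h(c^2-\tau^2)\le2\tau(1+\tau)+c^2\ell .
\]
As $\ell\ge0$, this forces $\tau\ge0$. It also gives $\ell\le\frac{2\tau(1+c)}{1-c^2}=\frac{2\tau}{1-c}$. Hence $h\le\frac{2\tau}{1-c+2\tau}\le\frac{2\tau}{c+\tau}$, because $c<1/2$. Now~\eqref{eq:Dz} yields $D_z\ge\sigma(c+\tau)-\sigma\tau=c\sigma$.
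\end{proof}

Summing Claim~\ref{cl:local} over $z$ gives $2D\ge c(X+Y)>4c^2$, that is, $D>1-2c$. The first two inequalities in~\eqref{eq:loads} then give $1+X+Y+D\le3-D<2+2c$. This contradicts the third one. \qed

\section{Improved Analysis: Prophet Inequality}\label{sec:prophet}
The marginals of the optimal matching satisfy more constraints than a fractional matching does. We use these constraints to get a better ratio on bipartite graphs. Again a global coin chooses between two branches, but now both branches are Gibbs distributions without deficits.

We first treat \emph{two-point instances}. Here edge $e$ has a fixed value when it is active, which happens with probability $p_e<1$, and value $0$ otherwise. Following~\cite{GTW}, let $\lambda_e=-\ln(1-p_e)$ be its log-normalized weight. Let $x_e$ be the probability that $e$ is in the optimal matching of active edges. This matching can use an edge of a set $F$ only if some edge of $F$ is active. This gives the constraints of Gamlath, Kale and Svensson~\cite{GKS}:
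\begin{equation}\label{eq:lp}
\sum_{e\in F}x_e\le1-\exp\Big(-\sum_{e\in F}\lambda_e\Big)\qquad\text{for all }u\in V\text{ and }F\subseteq E_u .
\end{equation}
Call a vector $y\ge0$ \emph{safe} if its loads are below $2/3$ and $y_e\le\lambda_e(1-y_u)(1-y_v)$ for every $e=(u,v)$.

\begin{lemma}\label{lem:mixture}
If $x$ satisfies~\eqref{eq:lp}, then $0.3862\,x$ is a convex combination of two safe vectors.
\end{lemma}

\begin{theorem}\label{thm:prophet}
There is a $0.386$-competitive prophet inequality on bipartite graphs.
\end{theorem}
\begin{proof}
Consider a two-point instance and a safe vector $y$. By~\eqref{eq:marginal} and Lemma~\ref{lem:HL}, the Gibbs distribution with marginals $y$ has $w_e\le\lambda_e$. So $w_e/(1+w_e)\le1-e^{-\lambda_e}=p_e$. By~\eqref{eq:nodeficit}, $\textsc{Simulate}(w,p)$ selects each edge $e$ with probability $y_e$. Choosing at random between the two vectors of Lemma~\ref{lem:mixture}, we select each $e$ with probability $0.3862\,x_e$ and obtain $0.3862\,\opt$.

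Now take arbitrary value distributions. Round the values down to finitely many levels, and replace each value by $0$ independently with a tiny probability. This loses an arbitrarily small fraction of $\opt$. If $V_e$ has positive levels $\theta_1>\dots>\theta_k$, replace $e$ by $k$ consecutive parallel copies. Copy $j$ has value $\theta_j$ and is active independently with probability $\Pr[V_e=\theta_j\mid V_e\le\theta_j]<1$. The largest value of an active copy is distributed as $V_e$, so $\opt$ is unchanged. When we see $V_e$, we sample the states of the copies conditioned on this largest value and pass them to the two-point algorithm. We select $e$ if it selects a copy, and so we collect at least as much value as it does.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mixture}}
Let $c=0.3862$ and $s=2c$. By Brouwer's theorem on the box $\prod_e[0,x_e/2]$, there is a vector $y$ with
\[
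y_e=\min\big(x_e/2,\ \lambda_e(1-y_u)(1-y_v)\big)\qquad\text{for all }e=(u,v).
\]
This vector is safe, with loads at most $1/2$. Define $r_e=\frac{s}{1-s}(x_e/2-y_e)\ge0$, so that $cx=sy+(1-s)r$. It remains to show that $r$ is safe.

Let $\delta_u=x_u/2-y_u$. Then $1-y_u\ge\frac12+\delta_u$ and $r_u=\frac{s}{1-s}\delta_u$. Every neighbor $v$ of $u$ has $1-y_v\ge1/2$, so~\eqref{eq:lp} gives
\[
2\delta_u\le\sum_{e\in E_u}\big(x_e-(1-y_u)\lambda_e\big)^+\le\max_{\Lambda\ge0}\Big(1-e^{-\Lambda}-\big(\tfrac12+\delta_u\big)\Lambda\Big).
\]
If $\delta_u>0.06$, the maximum is at most $1-0.56+0.56\ln0.56<0.116$, which is a contradiction. Hence $\delta_u\le0.06$ and $r_u<0.21$ for every $u$.

For any two vertices $u$ and $v$, we now have
\begin{align*}
s(1-y_u)(1-y_v)+(1-s)(1-r_u)(1-r_v)
&\ge s\big(\tfrac12+\delta_u\big)\big(\tfrac12+\delta_v\big)+(1-s)(1-r_u)(1-r_v)\\
&=(1-c)^2+\frac{s}{1-s}\big(\tfrac12-c-\delta_u\big)\big(\tfrac12-c-\delta_v\big)\\
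&\ge0.6138^2+3.39\cdot0.0538^2>c .
\end{align*}
Let $e=(u,v)$ have $r_e>0$. Then $y_e=\lambda_e(1-y_u)(1-y_v)$. Since $x_e\le\lambda_e$ by~\eqref{eq:lp},
\[
(1-s)r_e=cx_e-sy_e\le\lambda_e\big(c-s(1-y_u)(1-y_v)\big)\le(1-s)\lambda_e(1-r_u)(1-r_v).
\]
So $r$ is safe. \qed

\section{Problem Hardness}\label{sec:hard}
We now show that the independence benchmark cannot be reached on general graphs. Let $\varepsilon=10^{-4}$ and let $K$ be a large integer. The instance has $K$ \emph{generations} of vertex-disjoint triangles. Generation $k$ has $n_k$ triangles, where each $n_k$ is a positive multiple of $K!$ and $\varepsilon n_j\ge\sum_{k>j}n_k$ for all $j$.

A triangle consists of a \emph{hub} $z$ and two \emph{clients} $u,v$. Each triangle of generation $k$ carries a permutation $\pi$ of $\{1,\ldots,k-1\}$, and all permutations occur equally often in that generation. There are three types of edges.
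\begin{enumerate}
\item In every triangle, $(u,z)$ and $(v,z)$ have value $(1-\varepsilon)/2$.
\item For $j<k$, every client of generation $k$ is joined to every hub of generation $j$ by an edge of value $\frac{1-\varepsilon}{2(k-1)n_j}$.
\item In every triangle, $(u,v)$ has value $\varepsilon$.
\end{enumerate}
The graph is simple. Every client has load at most $1$, and a hub of generation $j$ has load at most $1-\varepsilon+\sum_{k>j}n_k/n_j\le1$.

All type-1 edges arrive first. The type-2 edges follow, grouped by the triangle of their client. A triangle of generation $k$ has $k-1$ \emph{rounds}, and round $i$ consists of the edges from its two clients to the hubs of generation $\pi(i)$. The type-3 edges arrive last.

\begin{theorem}\label{thm:hard}
No OCRS is $0.38$-selectable on general graphs, even if the graph is simple and the order is known in advance.
\end{theorem}

Suppose that some scheme is $c$-selectable on this instance, with $c=0.38$. By discarding selected edges at random, we may assume that it selects each edge $e$ with probability exactly $cx_e$. Let $c'=(1-\varepsilon)c$. Let $\varphi_j$ be the random fraction of hubs of generation $j$ that are unmatched after the type-1 edges. For $k\ge2$, let
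\[
F_k=\frac{\varphi_1+\dots+\varphi_{k-1}}{k-1}.
\]
Then $\E[\varphi_j]=\E[F_k]=1-c'$.

The next lemma says that the scheme must match unusually many hubs of generation $k$ when the earlier hubs are unusually free. The theorem follows because this cannot happen in every generation. All constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:generation}
For $2\le k\le K$, we have $\E\big[(F_k-\varphi_k)e^{-F_k}\big]\le-10^{-4}+O(k^{-1/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since $F_{k+1}=F_k-(F_k-\varphi_k)/k$, Taylor's theorem gives
\[
e^{-F_{k+1}}-e^{-F_k}\le\frac{(F_k-\varphi_k)e^{-F_k}}{k}+\frac1{2k^2}.
\]
Take expectations and sum over $k=2,\ldots,K$. The left-hand side telescopes to at least $-1$. By Lemma~\ref{lem:generation}, the right-hand side is at most $-10^{-4}\ln K+O(1)$. This is a contradiction for large $K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:generation}}
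Let $m=k-1$ and $F=F_k$. Fix a triangle of generation $k$, and condition on the set of all selected type-1 edges. Let $Q_i$ and $D_i$ be the conditional probabilities that exactly one client, respectively both clients, are matched after round $i$. Let $f_i$ be the conditional expected number of edges selected in round $i$.

\paragraph{An upper bound on $Q_m$.}
After round $m$, the expected number of matched clients is $\E[Q_m+2D_m]=2c'$. The type-3 edge needs both clients to be free with probability at least $c$, so $\E[Q_m+D_m]\le1-c$. Hence
\begin{equation}\label{eq:Qupper}
\E[Q_m]\le2-2c-2c'\le0.48+\varepsilon .
\end{equation}

\paragraph{A lower bound on $Q_m$.}
Only hubs that are unmatched after the type-1 edges can be used. In round $i$, the edges from one client to such hubs have total value at most $\varphi_{\pi(i)}/(2m)$. Their states are independent of the past and of each other. Therefore
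\[
0\le f_i\le\frac{\varphi_{\pi(i)}}m,\qquad
D_i-D_{i-1}\le Q_{i-1}\frac{\varphi_{\pi(i)}}{2m}+\frac1{4m^2}.
\]
Since $f_i=(Q_i+2D_i)-(Q_{i-1}+2D_{i-1})$, we get $Q_i\ge(1-\varphi_{\pi(i)}/m)\,Q_{i-1}+f_i-\frac1{2m^2}$. Unrolling this recurrence gives
\begin{equation}\label{eq:unroll}
Q_m\ge Q_0R_0+\sum_{i=1}^mf_iR_i-\frac1{2m},\qquad\text{where } R_i=\prod_{j=i+1}^m\Big(1-\frac{\varphi_{\pi(j)}}m\Big).
\end{equation}

Let $s_i=1-i/m$. The product $R_i$ is within $1/(2m)$ of $\exp(-\frac1m\sum_{j>i}\varphi_{\pi(j)})$. For a uniformly random $\pi$, the quantity $\frac1m\sum_{j>i}\varphi_{\pi(j)}$ has mean $s_iF$ and variance at most $1/m$. So the average of $|R_i-e^{-s_iF}|$ over the triangles of generation $k$ is $O(k^{-1/2})$.

We use a bar to denote averages over these triangles. Then $\bar Q_0=1-\varphi_k$, $0\le\bar f_i\le F/m$ and $\E[\bar f_i]=c'/m$. Every triangle has $Q_0\le1$ and $f_i\le1/m$, so averaging~\eqref{eq:unroll} gives
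\[
\bar Q_m\ge(1-\varphi_k)e^{-F}+\sum_{i=1}^m\bar f_i\,e^{-s_iF}-O(k^{-1/2}).
\]

Let $a=0.62$. By convexity, $e^{-sF}\ge e^{-sa}-se^{-sa}(F-a)^+$ for $s\ge0$. On $[0,1]$, the function $e^{-sa}$ is decreasing in $s$ and $se^{-sa}$ is increasing. Thus
\[
\frac1m\sum_{i=1}^me^{-s_ia}\ge\int_0^1e^{-sa}\,\mathrm ds>0.745,\qquad
\frac1m\sum_{i=1}^ms_ie^{-s_ia}\le\int_0^1se^{-sa}\,\mathrm ds<0.335 .
\]
Taking expectations, we obtain
\begin{equation}\label{eq:Qlower}
\E[\bar Q_m]\ge\E\big[(F-\varphi_k)e^{-F}\big]+\E[\psi(F)]+0.745\,c'-O(k^{-1/2}),
\end{equation}
where $\psi(t)=(1-t)e^{-t}-0.335\,t\,(t-a)^+$.

\begin{claim}\label{cl:psi}
For all $t\in[0,1]$, we have $\psi(t)\ge0.1972-0.88\,(t-a)$.
\end{claim}
\begin{proof}
The second derivative of $(1-t)e^{-t}$ is $(3-t)e^{-t}\ge2/e>0.67$. So $\psi$ is convex on $[0,a]$ and on $[a,1]$. The claimed line takes the values $0.7428$, $0.1972$ and $-0.1372$ at $t=0$, $a$ and $1$. The tangent to $\psi$ at $t=0.52$ exceeds $0.7429$ at $0$ and exceeds $0.1973$ at $a$. The tangent at $t=0.75$ exceeds $0.2$ at $a$ and exceeds $-0.136$ at $1$. On each interval, $\psi$ lies above the tangent, which lies above the line.
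\end{proof}

Since $\E[F]=a+c\varepsilon$, Claim~\ref{cl:psi} gives
\[
\E[\psi(F)]+0.745\,c'\ge0.1972+0.2831-\varepsilon=0.4803-\varepsilon .
\]
Comparing~\eqref{eq:Qupper} with~\eqref{eq:Qlower}, we conclude that
\[
\E\big[(F-\varphi_k)e^{-F}\big]\le-0.0003+2\varepsilon+O(k^{-1/2})=-10^{-4}+O(k^{-1/2}).
\]
This proves the lemma. \qed

\end{document}
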